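# The Interactive CEO Problem with Many Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the CEO problem, many agents observe a hidden source through independent copies of a noisy channel and describe their observations to a decoder under a sum-rate constraint. For discrete sources and agents that cannot hear each other, Berger, Zhang and Viswanathan found the exponent at which the error frequency decays with the sum rate. This paper determines the exponent when the agents may interact without restriction and the decoder may send feedback. The answer is a finite-dimensional formula, valid for every source and observation channel on finite alphabets. For positive channels we also find the exact tradeoff between the sum rate and the number of agents, show that three stages of communication attain it, and prove that interaction always improves the exponent. The improvement can be arbitrarily large. Vanishing error is possible at finite rate exactly when the observation laws have distinct supports. Finally, for a real source observed through a smooth finite-output channel, we find the exact constant in the $1/R$ decay of the mean squared error.

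**Index Terms.** CEO problem; interactive source coding; multi-terminal source coding; error exponent; feedback; Fisher information.

## I. Introduction

Large sensing systems often learn about a quantity that no device observes directly. Each device holds a noisy measurement, and a fusion center must combine many of them to reach a reliable estimate. When devices are plentiful, accuracy is limited by the total amount of communication.

The CEO problem [1] is the basic model of this situation. Its agents encode separately. On a shared medium, however, an agent hears what has already been said, and the fusion center can tell the agents what it still needs to know. This paper determines how much such interaction is worth when the agents are numerous and the distortion is small.

### A. Related Work

Berger, Zhang and Viswanathan [1] showed that, for discrete sources and separate encoding, the Hamming distortion decays exponentially in the sum rate. Their exponent is a ratio of a Chernoff information to a conditional mutual information. An extension appears in [2]. In the quadratic Gaussian model the distortion decays as $1/R$ [3], and Oohama [4] found the exact tradeoff. Orders of decay for other continuous models are studied in [5], [6].

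Interaction among the agents was considered by Prabhakaran, Ramchandran and Tse [7]. They gave a sum-rate converse and showed that interaction does not lower the sum rate in the quadratic Gaussian model. To our knowledge, the interactive counterpart of the exponent of [1] has remained undetermined.

Our proofs draw on several lines of work. Conditioning on the hidden source is standard in CEO converses [1], [7], [8]. Its combination with the product structure of transcripts is used in communication complexity and distributed estimation [9], [10]. Barnes and Özgür [11] bounded Fisher information by mutual information for sub-Gaussian scores. Choosing an experiment according to a tentative decision goes back to Chernoff [12] and to Kiefer and Sacks [13]; experiments with unequal costs are treated in [14]. A confirmation stage with a rare fallback was used for channel coding by Yamamoto and Itoh [15].

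### B. Contributions

We first consider Hamming distortion. Theorem 1 gives the optimal exponent over all interactive block codes. Theorem 2 refines it to the case where the number of agents grows in proportion to $\log(1/D)$. Theorem 3 shows that, in contrast with the Gaussian model, separate encoding is strictly suboptimal for every positive channel.

We then consider quadratic distortion, for which Theorem 4 gives the exact asymptotic constant.

The converses share one step. Once the value of a source letter is fixed, an interactive block code has the same cost and the same power to discriminate as a single test channel used by every agent. This channel may depend on the source value. Interaction lets the agents exploit that freedom, because a rough estimate of the source has negligible cost.

Sections II and III state the results. Section IV proves the converses, Section V evaluates examples, and Section VI concludes. Facts about test channels and the achievability proofs are given in the appendices.

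### Conventions and Notations

Logarithms are natural and rates are in nats. Relative entropy is $\mathrm{KL}(\cdot\|\cdot)$, binary entropy is $h_2(\cdot)$, and $\mathcal P(\mathcal A)$ is the set of pmfs on $\mathcal A$. We write $\langle q,g\rangle=\sum_y q(y)g(y)$ and

$$\varphi(r)\triangleq r-1-\log r,\qquad B(P,P')\triangleq-2\log\sum_u\sqrt{P(u)P'(u)}.$$

For a channel $W$, we set $W_x\triangleq W(\cdot|x)$ and let $\mathcal P_x$ be the set of pmfs on the support of $W_x$. A *test channel* is a channel $P_{U|Y}$ with finite output, used so that $X-Y-U$ is a Markov chain.

## II. Interactive CEO Problem under Hamming Distortion

### A. Problem statement

Let $X_1,X_2,\dots$ be i.i.d. with a positive pmf $p$ on a finite set $\mathcal X$, $|\mathcal X|\ge2$. Agent $i\in[1:L]$ observes the output $Y_i^n$ of a memoryless channel $W$ with input $X^n$ and finite output alphabet $\mathcal Y$. The channels of different agents are independent. We assume that the rows $W_x$ are distinct, since otherwise the distortion cannot tend to zero.

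**Definition 1 (Interactive code and sum rate).** An $(n,R)$ *code* is a finite rooted tree with at most $e^{nR}$ leaves. Each internal node belongs to an agent, who selects a child as a function of her block $Y_i^n$. The leaf reached is the *transcript* $\Pi$, and it determines a reconstruction $\hat X^n$. The distortion is $\frac1n\sum_t\Pr\{\hat X_t\ne X_t\}$. The code is *non-interactive* if $\Pi=(U_1,\dots,U_L)$, where $U_i$ is a function of $Y_i^n$ alone.

A pair $(R,D)$ is *achievable* if, for every $\varepsilon>0$, some $(n,R+\varepsilon)$ code has distortion at most $D+\varepsilon$. The infimum of such $R$ is $R_L(D)$. For non-interactive codes it is denoted $R^0_L(D)$. When $L=\infty$, a code may use any finite number of agents.

*Remark 1.* Neither the number of rounds nor the order of speakers is restricted. Free feedback from the decoder is included, since the agents know everything the decoder knows. Messages between agents are included, provided they count toward the sum rate. Randomization does not help, because it can be fixed at its best value.

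### B. Characterization of the exponent

Let $\mathcal C(x)$ be the set of $x'\neq x$ for which $W_{x'}$ and $W_x$ have the same support. For $x'\in\mathcal C(x)$ and $q\in\mathcal P_x$, put

$$r_{x,x'}(q)\triangleq\sum_y q(y)\frac{W(y|x')}{W(y|x)}.$$

When $\mathcal C(x)\ne\emptyset$, define

$$E(x)\triangleq\min_{\theta\in\mathcal P(\mathcal C(x))}\ \sup_{q\in\mathcal P_x\setminus\{W_x\}}\frac{\sum_{x'}\theta(x')\,\varphi\big(r_{x,x'}(q)\big)}{\mathrm{KL}(q\|W_x)}. \tag{1}$$

Lemma 2 in Appendix A shows that $0<E(x)<\infty$.

**Theorem 1 (Exponent of the interactive CEO problem).** For every source and channel as above,

$$\lim_{D\to0}\frac{R_\infty(D)}{\log(1/D)}=T\triangleq\sum_{x:\ \mathcal C(x)\ne\emptyset}\frac{p(x)}{E(x)}.$$

Moreover, $R_\infty(0)<\infty$ if and only if the rows of $W$ have pairwise distinct supports.

*Proof.* The converse is in Section IV-B and achievability is in Appendix B. ∎

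*Remark 2.* If $T>0$, the least distortion at sum rate $R$ is $e^{-(1+o(1))R/T}$. For a positive channel, the exponent $1/T$ is the harmonic mean of $E(X)$.

### C. Tradeoff between sum rate and number of agents

For $\lambda\in(0,\infty]$, define

$$T_\lambda(x)\triangleq\inf\ m\,I(Y;U|X=x), \tag{2}$$

where the infimum is over real $0<m\le\lambda$ and test channels satisfying

$$m\,\mathrm{KL}(P_{U|x}\|P_{U|x'})\ge1\qquad\text{for all }x'\in\mathcal C(x).$$

Let $T_\lambda\triangleq\sum_xp(x)T_\lambda(x)$. The smallest Chernoff information between two rows is

$$C\triangleq\min_{x\ne x'}\max_{0\le s\le1}\Big(-\log\sum_yW(y|x)^{s}W(y|x')^{1-s}\Big).$$

**Theorem 2 (Rate–agent tradeoff).** Suppose all entries of $W$ are positive. Let $L=L(D)$ satisfy $L/\log(1/D)\to\lambda$ as $D\to0$. If $\lambda<1/C$, then $R_L(D)=\infty$ for small $D$. If $1/C<\lambda\le\infty$, then

$$\lim_{D\to0}\frac{R_L(D)}{\log(1/D)}=T_\lambda,$$

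and this limit is attained with three stages of simultaneous messages. Moreover, $T_\infty=T$.

*Proof.* See Section IV-B, Lemma 2 and Appendix B. ∎

### D. Comparison with non-interactive codes

Define

$$\omega\triangleq\max_{x\ne x'}\sum_y\min\{p(x)W(y|x),\,p(x')W(y|x')\}.$$

For positive $W$, let $M\triangleq\max_{x,x',y}W(y|x)/W(y|x')$.

**Theorem 3 (Cost of separate encoding).**

(a) For every channel, $\liminf_{D\to0}R^0_\infty(D)/\log(1/D)\ge\omega$.

(b) In the setting of Theorem 2 with $\lambda>1/C$,

$$\liminf_{D\to0}\frac{R_L^0(D)}{\log(1/D)}\ge\Big(1+\frac1M\Big)T_\lambda .$$

*Proof.* See Section IV-C. ∎

*Remark 3 (The role of interaction).* For a positive channel, $T_\lambda\ge T>0$. Part (b) therefore shows a strict gain for every such channel and every $\lambda>1/C$. Section V shows that the gain is unbounded even for binary alphabets.

## III. Interactive CEO Problem under Quadratic Distortion

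### A. Problem statement

Now let $\mathcal X$ be a compact interval and $p$ a continuous positive density on it. The alphabet $\mathcal Y$ remains finite. We assume that each $W(y|x)$ is positive and twice continuously differentiable in $x$, and that $x\mapsto W_x$ is one-to-one with nowhere vanishing derivative. Definition 1 applies with distortion $\frac1n\sum_t\mathbb E(\hat X_t-X_t)^2$.

Let $\ell_x(y)\triangleq\partial_x\log W(y|x)$ be the score. Its optimal sub-Gaussian constant is

$$\sigma^2(x)\triangleq\sup_{s\ne0}\frac{2}{s^2}\log\langle W_x,e^{s\ell_x}\rangle .$$

### B. Characterization of the asymptotic constant

**Theorem 4 (Quadratic distortion).** Under these assumptions,

$$\lim_{D\to0}D\,R_\infty(D)=\frac12\Big(\mathbb E\frac1{\sigma(X)}\Big)^2 .$$

The limit is attained with two stages of simultaneous messages.

*Proof.* The converse is in Section IV-D and achievability is in Appendix B. ∎

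*Remark 4.* The optimal code spends rate proportional to $1/\sigma(x)$ on source letters near $x$. Additive Gaussian noise of variance $\sigma_N^2$ lies outside our assumptions, but substituting it into the formula gives $\sigma_N^2/2$, the constant in [4].

## IV. Converses in Theorems 1, 2, 3 and 4

### A. Reduction to one agent and one letter

Fix an $(n,R)$ code with $L$ agents, in either model. Write $\mathbf Y_t=(Y_{1,t},\dots,Y_{L,t})$. Let $Q$ be uniform on $[1:n]$ and independent of everything else. Define

$$X\triangleq X_Q,\qquad \mathbf Y\triangleq\mathbf Y_Q,\qquad S\triangleq\big(Q,(X_t)_{t\ne Q},(\mathbf Y_t)_{t<Q}\big),\qquad Z\triangleq(S,\Pi).$$

The variable $S$ is independent of $(X,\mathbf Y)$. The estimate $\hat X\triangleq\hat X_Q$ is a function of $Z$ and has the distortion of the code.

Let $P_x$ be the law of $Z$ given $X=x$, and put $c(x)\triangleq I(\mathbf Y;Z|X=x)$. In the quadratic model, let $J(x)$ be the Fisher information of the family $P_x$.

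**Lemma 1.** We have $\mathbb E\,c(X)\le R$. For each $x$ there is a random pmf $q\in\mathcal P_x$ with $\mathbb Eq=W_x$ such that

$$c(x)=L\,\mathbb E\,\mathrm{KL}(q\|W_x). \tag{3}$$

In the discrete model, the same $q$ satisfies

$$\mathrm{KL}(P_x\|P_{x'})=L\,\mathbb E\,\varphi\big(r_{x,x'}(q)\big)\qquad\text{for all }x'\in\mathcal C(x). \tag{4}$$

In the quadratic model, it satisfies

$$J(x)=L\,\mathbb E\langle q,\ell_x\rangle^2. \tag{5}$$

*Proof.* By the chain rule and the independence of $S$ from $(X,\mathbf Y)$,

$$nR\ge H(\Pi)\ge\sum_{t=1}^nI(\mathbf Y_t;\Pi|X^n,\mathbf Y^{t-1})=nI(\mathbf Y;\Pi|X,S)=n\,\mathbb E\,c(X).$$

A leaf $\pi$ is reached exactly when each agent makes the required choice at each of her nodes on the path to $\pi$. Hence $\{\Pi=\pi\}=\bigcap_i\{Y_i^n\in A_i(\pi)\}$ for some sets $A_i(\pi)$.

Given $S$, the letters before time $Q$ are fixed. The letters after time $Q$ are independent across agents and independent of $(X,\mathbf Y)$. Therefore

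$$\Pr\{\Pi=\pi\,|\,S=s,X=x,\mathbf Y=\mathbf y\}=\prod_{i=1}^Lg_i(y_i),$$

where $g_i(y)\triangleq\Pr\{Y_i^n\in A_i(\pi)\,|\,S=s,Y_{i,Q}=y\}$ depends on $(s,\pi)$ but not on $x$. It follows that

$$P_x(\pi|s)=\prod_{i=1}^L\langle W_x,g_i\rangle. \tag{6}$$

Moreover, given $X=x$ and $Z$, the components of $\mathbf Y$ are independent with laws

$$q_i(y)=\frac{W(y|x)\,g_i(y)}{\langle W_x,g_i\rangle}.$$

All expectations below are conditional on $X=x$. Since $q_i$ is a posterior, $\mathbb Eq_i=W_x$. Since the joint posterior is a product, $c(x)=\sum_i\mathbb E\,\mathrm{KL}(q_i\|W_x)$.

For $x'\in\mathcal C(x)$, equation (6) gives $P_{x'}(\pi|s)/P_x(\pi|s)=\prod_ir_{x,x'}(q_i)$. Each factor has mean one, so

$$\mathrm{KL}(P_x\|P_{x'})=-\sum_i\mathbb E\log r_{x,x'}(q_i)=\sum_i\mathbb E\,\varphi\big(r_{x,x'}(q_i)\big).$$

In the quadratic model, (6) gives $\partial_x\log P_x(\pi|s)=\sum_i\langle q_i,\ell_x\rangle$. For $i\ne j$, conditional independence given $Z$ yields

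$$\mathbb E\big[\langle q_i,\ell_x\rangle\langle q_j,\ell_x\rangle\big]=\mathbb E\big[\ell_x(Y_{i,Q})\,\ell_x(Y_{j,Q})\big]=0.$$

Thus $J(x)=\sum_i\mathbb E\langle q_i,\ell_x\rangle^2$. Taking $q=q_i$ with an independent uniform index $i$ proves (3)–(5). ∎

### B. Converse for Theorems 1 and 2

Let $(R,D)$ be achievable with $D>0$ small. Take an $(n,R+D)$ code with distortion at most $2D$, and let $L$ be its number of agents. Put $\delta\triangleq2D/\min_xp(x)$.

For $x'\ne x$, the event $\{\hat X=x\}$ has probability at least $1-\delta$ under $P_x$ and at most $\delta$ under $P_{x'}$. Data processing gives

$$\mathrm{KL}(P_x\|P_{x'})\ge\Lambda\triangleq(1-\delta)\log(1/\delta)-\log2. \tag{7}$$

By Appendix A, the means in (3) and (4) are those of a test channel. By (4) and (7), that channel satisfies the constraints of (2) with $m=L/\Lambda$. Equation (3) then gives $c(x)\ge\Lambda\,T_{L/\Lambda}(x)$. Averaging over $x$,

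$$R+D\ge\Lambda\,T_{L/\Lambda}. \tag{8}$$

Here $\Lambda/\log(1/D)\to1$. We always have $T_{L/\Lambda}\ge T_\infty$, and $T_\infty=T$ by Lemma 2(a). This proves the converse in Theorem 1 and the case $\lambda=\infty$ of Theorem 2. If two rows share a support, then $T>0$, so $R_\infty(0)=\infty$.

For $1/C<\lambda<\infty$, we have $L/\Lambda\to\lambda$. The converse follows from (8) and the continuity in Lemma 2(b).

Finally, suppose $\lambda<1/C$ and choose $C'>C$ with $\lambda C'<1$. No code estimates $X_t$ better than the optimal rule based on $\mathbf Y_t$. By Chernoff's theorem [16], applied to the closest pair of rows, that rule has error at least $ae^{-LC'}$ for a constant $a>0$. This exceeds $D$ when $D$ is small. ∎

### C. Proof of Theorem 3

Take a non-interactive code with the parameters of Section IV-B. Given $S=s$, each $U_i$ is the output of a test channel applied to $Y_{i,Q}$, and these channels act independently. Let $P^{i,s}_x$ be the law of $U_i$ given $S=s$ and $X=x$. Then $P_x(\cdot|s)$ is the product of these laws, and

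$$R+D\ge\mathbb E\,c(X)=\sum_iI(Y_{i,Q};U_i|X,S). \tag{9}$$

Fix $x\ne x'$ and put $B_s\triangleq\sum_iB(P^{i,s}_x,P^{i,s}_{x'})$. The Cauchy–Schwarz inequality gives $\sum\min(P,P')\ge\frac12e^{-B(P,P')}$, and $B$ is additive on products. Hence

$$P_x\{\hat X\ne x\,|\,s\}+P_{x'}\{\hat X=x\,|\,s\}\ge\tfrac12e^{-B_s}.$$

The left side has mean at most $2\delta$. By Jensen's inequality,

$$\mathbb E\,B_S\ge\log\frac1{4\delta}. \tag{10}$$

*Part (a).* For any three pmfs, Jensen's inequality gives $\mathrm{KL}(P''\|P)+\mathrm{KL}(P''\|P')\ge B(P,P')$. Let $(x,x')$ attain $\omega$. Every test channel then satisfies

$$\begin{aligned}I(Y;U|X)&\ge\sum_y\Big[p(x)W(y|x)\,\mathrm{KL}(P_{U|y}\|P_{U|x})+p(x')W(y|x')\,\mathrm{KL}(P_{U|y}\|P_{U|x'})\Big]\\&\ge\omega\,B(P_{U|x},P_{U|x'}).\end{aligned}$$

With (9) and (10), this gives $R+D\ge\omega\log\frac1{4\delta}$.

*Part (b).* Write $P=P_x^{i,s}$ and $P'=P_{x'}^{i,s}$, and take expectations under $P$. The variable $\xi\triangleq\sqrt{P'/P}$ lies in $[M^{-1/2},M^{1/2}]$ and has $\mathbb E\xi^2=1$. Then

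$$\begin{aligned}\mathrm{KL}(P\|P')-B(P,P')&=2\,\mathbb E\,\varphi(\xi/\mathbb E\xi)\\&\overset{(a)}\ge\frac1M\Big(\frac1{(\mathbb E\xi)^2}-1\Big)\\&\overset{(b)}\ge\frac1M\,B(P,P'),\end{aligned}$$

where

- step $(a)$ uses $\varphi(z)\ge(z-1)^2/(2\max\{1,z\})$ and $\xi/\mathbb E\xi\le M$;
- step $(b)$ uses $z-1\ge\log z$.

Summing over $i$, averaging over $S$ and using (10),

$$\mathrm{KL}(P_x\|P_{x'})\ge\Lambda'\triangleq\Big(1+\frac1M\Big)\log\frac1{4\delta}.$$

So (8) holds with $\Lambda'$ in place of $\Lambda$. For small $D$ we have $L/\Lambda'\le\lambda$, and therefore $R+D\ge\Lambda'T_\lambda$. ∎

### D. Converse for Theorem 4

Consider an $(n,R)$ code with distortion $D$. Equations (3), (5) and Lemma 2(c) give

$$J(x)\le2\sigma^2(x)\,c(x), \tag{11}$$

which is the form taken here by the inequality of [11].

We now use a weighted van Trees argument [17]. Let $g$ be continuously differentiable, vanish near the endpoints of $\mathcal X$, and satisfy $0\le g\le p/\sigma$. For each $(s,\pi)$, integration by parts gives

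$$\int(\hat x-x)\,\partial_x\big[g(x)P_x(\pi|s)\big]\,dx=\int g(x)P_x(\pi|s)\,dx .$$

Summing over $\pi$ and averaging over $S$,

$$\int g=\mathbb E\left[(\hat X-X)\,\frac{g'(X)+g(X)\,\partial_x\log P_x(\Pi|S)\big|_{x=X}}{p(X)}\right].$$

The score has conditional mean zero. By the Cauchy–Schwarz inequality and (11),

$$\Big(\int g\Big)^2\le D\int\frac{g'^2+g^2J}{p}\le D\Big(\int\frac{g'^2}{p}+2\int p\,c\Big)\le D\Big(\int\frac{g'^2}{p}+2R\Big).$$

This extends to all achievable pairs by taking limits. Hence $\liminf_{D\to0}D\,R_\infty(D)\ge\frac12(\int g)^2$. Since $p/\sigma$ is continuous and positive, $\int g$ can be made arbitrarily close to $\mathbb E[1/\sigma(X)]$. ∎

## V. Binary Models

### A. Binary symmetric observations

Let $X$ be a uniform bit and $W$ a binary symmetric channel with crossover probability $\alpha\in(0,1/2)$. Theorem 1 gives the exponent

$$\frac1T=\sup_{q\in[0,1],\ q\ne\alpha}\ \frac{\varphi\Big(\dfrac{\alpha^2+(1-2\alpha)q}{\alpha(1-\alpha)}\Big)}{q\log\dfrac q\alpha+(1-q)\log\dfrac{1-q}{1-\alpha}} .$$

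The choice $q=0$ corresponds to a rare message certifying that an agent's observation agrees with the tentative decision. It gives

$$T\le\frac{-\log(1-\alpha)}{\varphi\big(\alpha/(1-\alpha)\big)}=(1+o(1))\frac{\alpha}{\log(1/\alpha)}\qquad(\alpha\to0).$$

Here $\omega=\alpha$. By Theorem 3(a), interaction improves the exponent by a factor of at least $(1-o(1))\log(1/\alpha)$.

### B. Erased observations

Let $X$ be a uniform bit, erased at each agent with probability $\beta\in(0,1)$. The agents may report in turn until one has an unerased letter. Given $X$, the transcript is determined by a geometric variable. Lemma 3 in Appendix B therefore gives

$$R_\infty(0)\le\log2+\frac{h_2(\beta)}{1-\beta}.$$

Without interaction, Theorem 3(a) requires rate at least $(\beta/2-o(1))\log(1/D)$.

### C. Coins with unknown bias

Let $W(1|x)=x$ on a compact interval inside $(0,1)$. The optimal sub-Gaussian constant of a Bernoulli$(x)$ variable is $(1-2x)/\big(2\log\frac{1-x}{x}\big)$, extended continuously at $x=1/2$ [18]. Since $\ell_x(y)=(y-x)/(x(1-x))$, Theorem 4 gives

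$$\lim_{D\to0}D\,R_\infty(D)=\left(\mathbb E\left[X(1-X)\sqrt{\frac{\log\frac{1-X}{X}}{1-2X}}\ \right]\right)^2 .$$

## VI. Summary and Discussion

We determined the small-distortion sum rate of the interactive CEO problem for all finite models under Hamming distortion, and for smooth finite-output models under quadratic distortion. In both cases, the gain from interaction is the freedom to choose the test channel and the rate separately for each source value. For positive discrete channels, two rounds of feedback realize the whole gain.

The results are asymptotic. They do not determine $R_L(D)$ at a fixed distortion, nor the boundary case $\lambda=1/C$ of Theorem 2.

## Appendix A: Test Channels and Posteriors

Fix $x$. For a test channel, let $q$ be the posterior of $Y$ given $U$ and $X=x$. Then $\mathbb Eq=W_x$. By Bayes' rule, the likelihood ratio $P_{U|x'}/P_{U|x}$ equals $r_{x,x'}(q)$ for $x'\in\mathcal C(x)$, and the score of $U$ equals $\langle q,\ell_x\rangle$. Writing $J_U$ for the Fisher information of $U$, we obtain

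$$\begin{aligned}I(Y;U|X=x)&=\mathbb E\,\mathrm{KL}(q\|W_x),\\ \mathrm{KL}(P_{U|x}\|P_{U|x'})&=\mathbb E\,\varphi\big(r_{x,x'}(q)\big),\\ J_U(x)&=\mathbb E\langle q,\ell_x\rangle^2.\end{aligned}\tag{12}$$

Conversely, let $q\in\mathcal P_x$ be random with mean $W_x$. The finitely many functions in (12) are continuous on $\mathcal P_x$. By Carathéodory's theorem, we may assume that $q$ takes finitely many values $q_u$, without changing its mean or the means in (12). It is then the posterior of the test channel

$$P(u|y)=\Pr\{q=q_u\}\,\frac{q_u(y)}{W(y|x)},$$

defined arbitrarily outside the support of $W_x$.

We also need *rare messages*. Given $q_1,\dots,q_k\in\mathcal P_x$ and weights $a_j>0$, let $q=q_j$ with probability $\varepsilon a_j$. With the remaining probability, let $q$ equal

$$q_0\triangleq\frac{W_x-\varepsilon\sum_ja_jq_j}{1-\varepsilon\sum_ja_j}.$$

For small $\varepsilon$, we have $q_0\in\mathcal P_x$, $\mathbb Eq=W_x$ and $\|q_0-W_x\|=O(\varepsilon)$. Each function $F$ in (12) is $O(\|q-W_x\|^2)$. Therefore

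$$\mathbb EF(q)=\varepsilon\sum_ja_jF(q_j)+O(\varepsilon^2). \tag{13}$$

**Lemma 2.**

(a) If $\mathcal C(x)\ne\emptyset$, then $0<E(x)<\infty$ and $T_\infty(x)=1/E(x)$. Otherwise $T_\infty(x)=0$.

(b) For positive $W$, the function $T_\lambda(x)$ is continuous on $1/C<\lambda<\infty$ and tends to $T_\infty(x)$ as $\lambda\to\infty$.

(c) In the quadratic model, $\sigma$ is continuous and positive, and

$$2\sigma^2(x)=\sup_{q\ne W_x}\frac{\langle q,\ell_x\rangle^2}{\mathrm{KL}(q\|W_x)}.$$

*Proof.* (a) If $\mathcal C(x)$ is empty, take $U$ constant. Otherwise, let $\Psi$ be the set of vectors

$$\left(\frac{\varphi(r_{x,x'}(q))}{\mathrm{KL}(q\|W_x)}\right)_{x'\in\mathcal C(x)},\qquad q\in\mathcal P_x\setminus\{W_x\}.$$

The numerators are $O(\|q-W_x\|^2)$, so $\Psi$ is bounded by Pinsker's inequality.

For a test channel with $I(Y;U|X=x)>0$, equation (12) shows that the vector of ratios $\mathrm{KL}(P_{U|x}\|P_{U|x'})/I(Y;U|X=x)$ lies in the convex hull of $\Psi$. By (13), every point of that hull is a limit of such vectors. The minimax theorem now gives

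$$\frac1{T_\infty(x)}=\sup_{v\in\operatorname{conv}\Psi}\min_{\theta}\langle\theta,v\rangle=\min_\theta\sup_{v\in\Psi}\langle\theta,v\rangle=E(x).$$

This value is finite because $\Psi$ is bounded. The choice $U=Y$ shows that it is positive.

(b) The choice $U=Y$, $m=1/C$ is feasible, since $\mathrm{KL}(W_x\|W_{x'})\ge C$. Given two feasible pairs with multipliers $m_1,m_2$ and a number $\tau\in[0,1]$, use their channels with probabilities proportional to $\tau m_1$ and $(1-\tau)m_2$, and reveal which was used. The result is feasible with $m=\tau m_1+(1-\tau)m_2$, and its cost is the corresponding average. Thus $T_\lambda(x)$ is finite and convex on $[1/C,\infty)$, hence continuous in the interior. The limit at infinity follows from (2).

(c) The expression defining $\sigma^2(x)$ extends continuously to $s=0$, where it equals $\langle W_x,\ell_x^2\rangle>0$. It tends to zero uniformly in $x$ as $|s|\to\infty$. Hence $\sigma$ is continuous and positive.

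The identity is the duality of [19]. Indeed,

$$\log\langle W_x,e^{s\ell_x}\rangle=\max_q\big[s\langle q,\ell_x\rangle-\mathrm{KL}(q\|W_x)\big].$$

This is at most $vs^2/2$ for all $s$ if and only if $\langle q,\ell_x\rangle^2\le2v\,\mathrm{KL}(q\|W_x)$ for all $q$. ∎

## Appendix B: Achievability Proofs

### A. From one-letter protocols to block codes

A *one-letter protocol* produces finite-valued messages $V=(V_1,\dots,V_K)$ from a single observation vector $\mathbf Y$. The earlier messages $V^{j-1}$ determine who speaks at step $j$. The speaker draws $V_j$ from a law depending only on her observation and $V^{j-1}$.

The next lemma is a standard successive-description argument. Two-agent versions appear in [20] and, with a listening decoder, in [21, Theorem 2].

**Lemma 3.** If an estimate $\hat X(V)\in\mathcal X$ has distortion $D$, then $\big(I(X;V)+I(\mathbf Y;V|X),\,D\big)$ is achievable.

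*Proof.* We use the channel simulation theorem [22]. Let $(A,A')$ be finite-valued. With shared randomness, a sender observing i.i.d. copies of $A$ can send an index at any rate above $I(A;A')$ that determines a sequence of outputs. The joint law of inputs and outputs approaches that of i.i.d. copies of $(A,A')$ in total variation.

Suppose the first $j-1$ steps have been simulated exactly on $n$ letters. Partition the positions according to the publicly known value $v$ of $V^{j-1}$. On each part, the designated speaker simulates her channel at rate $I(\mathbf Y;V_j|V^{j-1}=v)+\varepsilon$. Her index depends on the other variables only through her own observations and the past messages. Hence the total variation bound also holds jointly with $X^n$ and all observations.

Abort if some part has more than $n(\Pr\{V^{j-1}=v\}+\varepsilon)$ positions, an event of vanishing probability. The total variation errors add over the $K$ steps, and the distortion measure is bounded. So the distortion tends to $D$.

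The total rate is $I(\mathbf Y;V)+O(\varepsilon)$. Since $X-\mathbf Y-V$ is a Markov chain, $I(\mathbf Y;V)=I(X;V)+I(\mathbf Y;V|X)$. Finally, fix the randomness. ∎

In the protocols below, the messages within a stage are conditionally independent given $X$ and the earlier stages. The stage count refers to these one-letter protocols. In the block code of Lemma 3, the agents of a stage take turns, each compressing her message given those already posted.

### B. Achievability in Theorem 2

Put $N\triangleq\log(1/D)$. Fix a finite $\lambda'>1/C$ and $\eta>0$ with $(1+3\eta)\lambda'<\lambda$. For each $x$, choose a multiplier $m_x\le\lambda'$ and a test channel that are feasible in (2), with cost at most $T_{\lambda'}(x)+\eta$. Let $G^x_{x'}$ be the output law of this channel when $X=x'$. Set

$$n_0\triangleq\lceil\sqrt N\rceil,\qquad n_x\triangleq\lceil(1+2\eta)m_xN\rceil,\qquad L'\triangleq\lceil(1+3\eta)\lambda'N\rceil .$$

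For small $D$ we have $n_0+n_x\le L'\le L$. The protocol has three stages.

1. *Estimation.* The first $n_0$ agents post their observations. Let $\tilde X$ be the maximum likelihood estimate.
2. *Confirmation.* If $\tilde X=\tilde x$, the next $n_{\tilde x}$ agents post outputs $U_i$ of the test channel chosen for $\tilde x$. The decoder accepts $\tilde x$ if
$$\sum_i\log\frac{G^{\tilde x}_{\tilde x}(U_i)}{G^{\tilde x}_{x'}(U_i)}\ge(1+\eta)N\qquad\text{for every }x'\ne\tilde x .$$
3. *Fallback.* Otherwise, the first $L'$ agents post their observations. The decoder outputs the maximum likelihood estimate based on all of them.

*Error probability.* Condition on $X=x$. If $\tilde x\ne x$, the second-stage likelihood ratio of $\tilde x$ to $x$ has mean one. By Markov's inequality, a wrong acceptance has probability at most $e^{-(1+\eta)N}$.

An error in the third stage implies that maximum likelihood fails on $L'$ independent observations. The Chernoff bound limits the probability of that event to $|\mathcal X|e^{-L'C}$. Since $\lambda'C>1$,

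$$\Pr\{\hat X\ne x\,|\,X=x\}=o(D). \tag{14}$$

*Rate.* Let $\mathcal B$ be the event that $\tilde X\ne x$ or that the third stage is used. The first-stage estimate is consistent. When $\tilde X=x$, each sum in the second stage has mean at least $(1+2\eta)N$ and variance $O(N)$. Hence $\Pr\{\mathcal B|X=x\}\to0$.

By the chain rule over the stages,

$$\begin{aligned}I(\mathbf Y;V|X=x)&\le n_0\log|\mathcal Y|+\frac{n_x}{m_x}\big(T_{\lambda'}(x)+\eta\big)+2L'\log|\mathcal Y|\cdot\Pr\{\mathcal B|X=x\}\\&\le(1+2\eta)\big(T_{\lambda'}(x)+\eta\big)N+o(N).\end{aligned}\tag{15}$$

Also $I(X;V)\le\log|\mathcal X|$. Apply Lemma 3, then let $\eta\to0$ and $\lambda'\to\lambda$, using Lemma 2(b). ∎

### C. Achievability in Theorem 1

Let $w$ be the smallest positive entry of $W$. We first identify the support of $W_X$. For each $y\in\mathcal Y$, fresh agents report in turn whether their observation equals $y$. The polling stops at the first positive answer or after $k$ agents. The estimated support consists of the letters that received a positive answer.

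This estimate is wrong with probability at most $|\mathcal Y|(1-w)^k$. Choose $k$ to make that probability at most $D^2$.

Given $X=x$, the answers for $y$ are constant if $W(y|x)=0$. Otherwise they are a function of a geometric variable, whose entropy is at most $\log(e/w)$. The polling therefore contributes at most $|\mathcal Y|\log(e/w)$ to $I(\mathbf Y;V|X)$, whatever the value of $k$.

If all supports are distinct, the support determines $X$. Letting $k\to\infty$ in Lemma 3 gives

$$R_\infty(0)\le\log|\mathcal X|+|\mathcal Y|\log(e/w).$$

In general, consider the source letters whose rows have the estimated support. If there is exactly one, output it. If there is none, output any letter. If there are several, their rows form a positive channel on that support. Run the preceding protocol for this channel with $\lambda=\infty$ and fresh agents, treating unexpected observations arbitrarily.

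A wrong support adds at most $D^2$ to the error and $O(D^2N)$ to the rate. By (14), (15) and Lemma 2(a), $\limsup_{D\to0}R_\infty(D)/N\le T$. ∎

### D. Achievability in Theorem 4

Fix $\eta\in(0,1)$. By Lemma 2(c) and (13) with a single rare posterior, every $\tilde x\in\mathcal X$ has a binary test channel satisfying

$$J_U(\tilde x)>2(1-\eta)\,\sigma^2(\tilde x)\,I(Y;U|X=\tilde x). \tag{16}$$

The same channel satisfies (16) on a closed neighborhood of $\tilde x$. By compactness, finitely many channels suffice, and we assign one to each $\tilde x$. The assigned values $J_U(\tilde x)$ are bounded away from zero. By (12) and Lemma 2(c), so are the values $I(Y;U|X=\tilde x)$.

For the channel assigned to $\tilde x$, write $b(x)\triangleq\Pr\{U=1|X=x\}$, so that $J_U=b'^2/(b(1-b))$. Define

$$a(x)\triangleq\frac{1/\sigma(x)}{\mathbb E[1/\sigma(X)]},$$

and let $R$ be large. The protocol has two stages.

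1. The first $n_0\triangleq\lceil R^{2/3}\rceil$ agents post their observations. The estimate $\tilde X$ minimizes the Euclidean distance from $W_x$ to their empirical pmf.
2. If $\tilde X=\tilde x$, a further $n(\tilde x)\triangleq\lceil R\,a(\tilde x)/I(Y;U|X=\tilde x)\rceil$ agents post outputs of the assigned channel. With $\bar U$ their average, the decoder outputs $\tilde x+(\bar U-b(\tilde x))/b'(\tilde x)$, clipped to $\mathcal X$.

*Distortion.* The assumptions on $W$ imply $\|W_x-W_{x'}\|\ge\gamma|x-x'|$ for some $\gamma>0$. Thus $\mathbb E(\tilde X-X)^4=O(n_0^{-2})=o(1/R)$.

Given $X=x$ and $\tilde X=\tilde x$, Taylor's theorem bounds the bias before clipping by $O((x-\tilde x)^2)$. By (16), the variance is

$$\frac{b(x)(1-b(x))}{n(\tilde x)\,b'(\tilde x)^2}=\frac{1+O(|x-\tilde x|)}{n(\tilde x)J_U(\tilde x)}\le\frac{1+O(|x-\tilde x|)}{2(1-\eta)\,R\,\sigma^2(\tilde x)\,a(\tilde x)} .$$

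The constants are uniform because the family of channels is finite. By bounded convergence, the distortion is at most

$$\frac{1+o(1)}{2(1-\eta)R}\Big(\mathbb E\frac1{\sigma(X)}\Big)^2 .$$

*Rate.* We have $n(\tilde x)=O(R)$ uniformly, and $\tilde X\to X$ in probability. By continuity,

$$I(\mathbf Y;V|X)\le n_0\log|\mathcal Y|+R\,\mathbb E\,a(X)+o(R)=(1+o(1))R .$$

The first-stage type and the second-stage count of ones form a sufficient statistic for $X$. They take polynomially many values in $R$, so $I(X;V)=O(\log R)$. Applying Lemma 3 and letting $\eta\to0$ completes the proof. ∎

## References

[1] T. Berger, Z. Zhang, and H. Viswanathan, "The CEO problem," *IEEE Trans. Inf. Theory*, vol. 42, no. 3, 1996.

[2] D. Seo, S. H. Lim, and Y. Kim, "A context-aware CEO problem," arXiv:2310.02537.

[3] H. Viswanathan and T. Berger, "The quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 43, no. 5, 1997.

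[4] Y. Oohama, "The rate-distortion function for the quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 44, no. 3, 1998.

[5] A. Vempaty and L. R. Varshney, "The non-regular CEO problem," arXiv:1408.0573.

[6] D. Seo and L. R. Varshney, "The CEO problem with $r$th power of difference and logarithmic distortions," arXiv:1812.00903.

[7] V. Prabhakaran, K. Ramchandran, and D. Tse, "On the role of interaction between sensors in the CEO problem," in *Proc. Allerton Conf.*, 2004.

[8] A. B. Wagner and V. Anantharam, "An improved outer bound for multiterminal source coding," *IEEE Trans. Inf. Theory*, vol. 54, no. 5, 2008.

[9] Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar, "An information statistics approach to data stream and communication complexity," *J. Comput. Syst. Sci.*, vol. 68, no. 4, 2004.

[10] M. Braverman, A. Garg, T. Ma, H. L. Nguyen, and D. P. Woodruff, "Communication lower bounds for statistical estimation problems via a distributed data processing inequality," in *Proc. STOC*, 2016.

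[11] L. P. Barnes and A. Özgür, "Fisher information and mutual information constraints," in *Proc. IEEE ISIT*, 2021.

[12] H. Chernoff, "Sequential design of experiments," *Ann. Math. Statist.*, vol. 30, no. 3, 1959.

[13] J. Kiefer and J. Sacks, "Asymptotically optimum sequential inference and design," *Ann. Math. Statist.*, vol. 34, no. 3, 1963.

[14] S. Nitinawarat and V. V. Veeravalli, "Controlled sensing for sequential multihypothesis testing with controlled Markovian observations and non-uniform control cost," arXiv:1310.1844.

[15] H. Yamamoto and K. Itoh, "Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback," *IEEE Trans. Inf. Theory*, vol. 25, no. 6, 1979.

[16] H. Chernoff, "A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations," *Ann. Math. Statist.*, vol. 23, no. 4, 1952.

[17] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: A Bayesian Cramér–Rao bound," *Bernoulli*, vol. 1, 1995.

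[18] V. V. Buldygin and K. K. Moskvichova, "The sub-Gaussian norm of a binary random variable," *Theory Probab. Math. Statist.*, vol. 86, 2013.

[19] S. G. Bobkov and F. Götze, "Exponential integrability and transportation cost related to logarithmic Sobolev inequalities," *J. Funct. Anal.*, vol. 163, no. 1, 1999.

[20] A. H. Kaspi, "Two-way source coding with a fidelity criterion," *IEEE Trans. Inf. Theory*, vol. 31, no. 6, 1985.

[21] M. Vera, L. Rey Vega, and P. Piantanida, "Collaborative information bottleneck," arXiv:1604.01433.

[22] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, vol. 59, no. 11, 2013.
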